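\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\renewcommand{\r}{\varrho}

\begin{document}

\title[Local curvature-dimension condition and uniqueness of geodesics]{Local Curvature-Dimension condition and uniqueness of geodesics imply the sharp global estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
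We consider length spaces satisfying $\CD_{loc}(K,N)$ and make no non-branching assumption. We prove that the sharp inequality of $\CD(K,N)$ holds pointwise along every Wasserstein geodesic that starts from an absolutely continuous measure and is the only one between its endpoints. This contains the globalization theorem of Cavalletti and Milman. We then obtain the global $\MCP(K,N)$ as soon as almost every pair of nearby points is joined by a single geodesic. This hypothesis is strictly weaker than essential non-branching. It is also necessary and sufficient for $\MCP(K,N)$ to hold with every choice of intermediate points.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{S1,S2} and Lott--Villani \cite{LV} says, through optimal transportation, that a metric measure space $(M,d,m)$ has Ricci curvature at least $K$ and dimension at most $N$. The measure-contraction property $\MCP(K,N)$ of \cite{O1,S2} retains only the transports that end at a point. It is still enough for the sharp Bishop--Gromov and Bonnet--Myers theorems. Condition $\CD(K,N)$ always implies Ohta's version of $\MCP(K,N)$ \cite{R1}. It implies Sturm's stronger version when almost every pair of points is joined by a single geodesic \cite[Section 5]{S2}.

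One would like to obtain these global properties from the local condition $\CD_{loc}(K,N)$. The following results are known.
\begin{itemize}
\item On non-branching spaces, $\CD_{loc}(K,N)$ implies the reduced condition $\CD^{*}(K,N)$, by Bacher and Sturm \cite{BS}. It also implies $\MCP(K,N)$, by Cavalletti and Sturm \cite{CS}.
\item On essentially non-branching spaces, $\CD_{loc}(K,N)$ implies $\CD(K,N)$. This was proved by Cavalletti and Milman \cite{CMi} for finite $m$, and extended by Li \cite{Li} to locally finite $m$.
\item Some assumption is needed: Rajala \cite{R2} constructed a geodesic space that satisfies $\CD_{loc}(0,4)$ and no global $\CD(K,N)$.
\end{itemize}

Essential non-branching constrains every optimal transport between absolutely continuous measures. In this paper we show that, to obtain the sharp inequality along a given Wasserstein geodesic, it is enough that this one geodesic be unique. The rest of the space may branch arbitrarily. For $\MCP(K,N)$ this leads to a hypothesis that is local and ignores null sets of pairs of points.

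We describe the approach. As in \cite{CS}, the Jacobian of the transport is split into an $(N-1)$-dimensional factor and a longitudinal one. As in \cite{CMi}, the splitting is made along the level sets of an intermediate Kantorovich potential, and the longitudinal factor is controlled by the time derivatives of that potential. The $(N-1)$-dimensional factor is estimated by applying $\CD_{loc}(K,N)$ to auxiliary transports. In a branching space the local condition might be realized along other geodesics than the ones we need. The main point is that the auxiliary transports inherit uniqueness from the given one. We also replace the third-order theory and the regularity bootstrap of \cite{CMi} by a two-point inequality (Lemma \ref{L:riccati}), so the proof does not rely on the globalization theorem.

To reach $\MCP(K,N)$ we then prove that almost everywhere uniqueness of geodesics has itself the local-to-global property. This is done by showing that almost no short geodesic branches.

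Here are the main results. The notation is fixed in Section \ref{S:preli}.

\begin{theorem}[Theorem \ref{T:unique}]\label{T:A}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$. Assume that $\mu_0,\mu_1\in\mathcal P_2(M)$ are joined by only one Wasserstein geodesic $(\mu_t)$, and that $\mu_0\ll m$. Then this geodesic is induced by exactly one plan $\nu$. For every $t\in(0,1)$ we have $\mu_t=\r_t m$ and
\begin{equation}\label{E:CD}
\r_t(\gamma_t)^{-1/N}\ge \tau_{K,N}^{(1-t)}(\ell(\gamma))\,\r_0(\gamma_0)^{-1/N}+\tau_{K,N}^{(t)}(\ell(\gamma))\,\r_1(\gamma_1)^{-1/N}
\end{equation}
for $\nu$-a.e.\ $\gamma$.
\end{theorem}

\begin{theorem}[Theorem \ref{T:main}]\label{T:B}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$. Assume that $m\otimes m$-a.e.\ pair in some neighborhood of the diagonal is joined by only one geodesic. Then $(M,d,m)$ satisfies $\MCP(K,N)$, with every choice of intermediate points. Conversely, this conclusion implies that $m\otimes m$-a.e.\ pair of points is joined by only one geodesic.
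\end{theorem}

In an essentially non-branching $\CD_{loc}(K,N)$ space, the optimal dynamical plan from an absolutely continuous measure to any other measure is unique (see \cite{CMo} and \cite[Section 2.2]{Li}). Hence Theorem \ref{T:A} contains the local-to-global theorems of \cite{CMi,Li}, and Theorem \ref{T:B} contains the main theorem of \cite{CS}. Both apply to spaces that are not essentially non-branching, see Remark \ref{R:example}. In this they differ from \cite{KK,FT}, where uniqueness of geodesics comes from an upper curvature bound and the space turns out to be non-branching.

The final outlook treats transports onto closed sets and states what remains open.

\section{Preliminaries}\label{S:preli}

We fix $K\in\erre$ and $N\in(1,\infty)$. In a \emph{metric measure space} $(M,d,m)$, the pair $(M,d)$ is a complete separable length space and $m$ is a locally finite Borel measure with full support. Geodesics are minimizing and have constant speed. We denote by $\G(M)$ the space of geodesics defined on $[0,1]$, by $\ell(\gamma)$ the length of $\gamma$, and by $e_t(\gamma)=\gamma_t$ the evaluation map. The point $\gamma_t$ is called a \emph{$t$-intermediate point} of $\gamma_0$ and $\gamma_1$.

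A \emph{plan} is a finite measure $\nu$ on $\G(M)$ such that $(e_0,e_1)_\sharp\nu$ is a $d^2$-optimal coupling of two measures with finite second moments. We do not normalize the total mass. The marginals $\mu_t=e_{t\,\sharp}\nu$ form a Wasserstein geodesic, and every Wasserstein geodesic is induced by a plan. We write $\nu^{[a,b]}$ for the image of $\nu$ under restriction to $[a,b]$, reparametrized on $[0,1]$. We use two standard facts \cite[Chapters 4 and 7]{V}.
\begin{itemize}
\item[(P1)] Every $\nu'\le\nu$ is a plan. If $\nu''$ is a plan with the same end marginals as $\nu'$, then $\nu-\nu'+\nu''$ is a plan.
\item[(P2)] The measure $\nu^{[a,b]}$ is a plan. Gluing any plan from $\mu_a$ to $\mu_b$ between $\nu^{[0,a]}$ and $\nu^{[b,1]}$ gives a plan from $\mu_0$ to $\mu_1$.
\end{itemize}
A map is \emph{essentially injective} if it is injective on a set of full measure. All sets below are analytic or coanalytic, hence measurable. Measurable selections are provided by the Jankov--von Neumann theorem.

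\subsection{Curvature conditions}

For $t\in(0,1)$ and $0<K\theta^2<(N-1)\pi^2$ put
\[
\sigma^{(t)}(\theta)=\sigma_{K,N-1}^{(t)}(\theta):=\frac{\sin\big(t\theta\sqrt{K/(N-1)}\big)}{\sin\big(\theta\sqrt{K/(N-1)}\big)}.
\]
This is read as $t$ if $K\theta^2=0$, with $\sinh$ and $|K|$ if $K\theta^2<0$, and as $+\infty$ if $K\theta^2\ge(N-1)\pi^2$. Further,
\[
\tau^{(t)}(\theta)=\tau^{(t)}_{K,N}(\theta):=t^{1/N}\sigma^{(t)}(\theta)^{1-1/N},\qquad \varsigma^{(t)}(\theta):=\tau^{(t)}(\theta)^N .
\]

Let $\mu=\r m+\mu^s$ be the Lebesgue decomposition of a finite measure. We set $\r=+\infty$ on an $m$-null set carrying $\mu^s$, and we agree that $\infty\cdot0=0$. The opposite of the R\'enyi entropy is
\[
F(\mu):=\int\r^{1-1/N}\,dm=\int\r^{-1/N}\,d\mu .
\]
It is homogeneous of degree $1-1/N$ and additive on mutually singular measures. It is weakly upper semicontinuous on measures supported in a fixed compact set \cite{S2}. By H\"older's inequality,
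\begin{equation}\label{E:jensen}
F(\mu)\le m(E)^{1/N}\mu(M)^{1-1/N}\qquad\text{if $\mu$ is concentrated on $E$.}
\end{equation}

\begin{definition}[Local Curvature-Dimension condition]
The space satisfies $\CD_{loc}(K,N)$ if every point has a neighborhood with the following property. For any probability measures $\mu_0=\r_0m$ and $\mu_1=\r_1m$ supported in it, there are an optimal coupling $q$ and a geodesic $(\mu_t)$ of absolutely continuous measures such that
\[
F(\mu_t)\ge\int\Big[\tau^{(1-t)}(d(x,y))\r_0(x)^{-1/N}+\tau^{(t)}(d(x,y))\r_1(y)^{-1/N}\Big]\,q(dx\,dy)
\]
for all $t\in(0,1)$, and the same holds with any $N'\ge N$ in place of $N$. Condition $\CD(K,N)$ requires this for all absolutely continuous $\mu_0,\mu_1\in\mathcal P_2(M)$.
\end{definition}

The pointwise inequality \eqref{E:CD} implies these integral inequalities for all $N'\ge N$, see \cite[Section 4]{S2}.

\begin{definition}[Measure-Contraction property, \cite{S2}]
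Call a Markov kernel $Q_t$ from $M^2$ to $M$ a \emph{choice of $t$-intermediate points} if $Q_t(x,y;\cdot)$ is concentrated on the $t$-intermediate points of $x$ and $y$ for $m\otimes m$-a.e.\ $(x,y)$. The space satisfies $\MCP(K,N)$ if for every $t\in(0,1)$ there is such a choice for which, for $m$-a.e.\ $x$ and every Borel set $E$,
\begin{equation}\label{E:MCP}
\begin{aligned}
\int\varsigma^{(t)}(d(x,y))\,Q_t(x,y;E)\,m(dy)&\le m(E),\\
\int\varsigma^{(1-t)}(d(x,y))\,Q_t(y,x;E)\,m(dy)&\le m(E).
\end{aligned}
\end{equation}
\end{definition}

\emph{In the rest of the paper $(M,d,m)$ satisfies $\CD_{loc}(K,N)$.} Then $M$ is proper and geodesic \cite[Lemma 6.12]{CMi}. We call $r>0$ a \emph{scale} for a bounded set $B$ if every set of diameter at most $3r$ that meets $B$ lies in one of the neighborhoods above, and if
\begin{equation}\label{E:tau}
t^2\le\tau^{(t)}(\theta)<\infty\qquad\text{for } t\in(0,1),\ \theta\le 3r .
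\end{equation}
Every sufficiently small $r$ is a scale for $B$. For the lower bound in \eqref{E:tau} when $K<0$, use $\sinh(t\theta)/\sinh\theta\ge te^{-(1-t)\theta}$.

The local condition extends to singular measures.

\begin{lemma}\label{L:local}
Let $r$ be a scale for $B$. Let $\mu_0,\mu_1$ have equal mass and be concentrated on a common subset of $B$ of diameter at most $r$. Let $\Lambda\subset[0,r]$ be a compact interval such that all their optimal couplings are concentrated on $\{d\in\Lambda\}$. Then some plan from $\mu_0$ to $\mu_1$ satisfies
\[
F(\mu_t)\ge\big(\min_\Lambda\tau^{(1-t)}\big)F(\mu_0)+\big(\min_\Lambda\tau^{(t)}\big)F(\mu_1)\qquad\text{for all } t\in(0,1).
\]
\end{lemma}

\begin{proof}
Spread the singular part of $\mu_i$ uniformly over balls of radius $1/n$. This gives measures $\mu_i^n=\r_i^nm$ that converge weakly to $\mu_i$ and satisfy $F(\mu_i^n)\ge F(\mu_i)$. Let $q^n$ and $\nu^n$ be the coupling and a plan given by $\CD_{loc}(K,N)$. Along a subsequence they converge to an optimal coupling and to a plan between $\mu_0$ and $\mu_1$.

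For $\ve>0$ let $D$ be the set of pairs $(x_0,x_1)$ with $\operatorname{dist}(d(x_0,x_1),\Lambda)\ge\ve$. Then $q^n(D)\to0$, and H\"older's inequality gives
\[
\int_D\r_i^n(x_i)^{-1/N}\,dq^n\le m(\supp\mu_i^n)^{1/N}q^n(D)^{1-1/N}\to0 .
\]
Outside $D$, bound the coefficients by their infima over the $\ve$-neighborhood of $\Lambda$. Let $n\to\infty$, using the upper semicontinuity of $F$, and then let $\ve\to0$.
\end{proof}

\begin{lemma}\label{L:pointwise}
Let $r$ be a scale for $B$, and let $\nu$ be a plan whose geodesics lie in a common subset of $B$ of diameter at most $r$. Assume that no other plan has the same end marginals. If $t\in(0,1)$ and $e_t$ is essentially injective, then \eqref{E:CD} holds for $\nu$-a.e.\ $\gamma$.
\end{lemma}

\begin{proof}
Let $H\subset\G(M)$ be a Borel set on which $\ell$ takes values in an interval $\Lambda$. By (P1), $\nu\llcorner_H$ is the only plan with its end marginals, so it is the plan of Lemma \ref{L:local}. By injectivity,
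\[
F(e_{t\,\sharp}\nu\llcorner_H)=\int_H\r_t(\gamma_t)^{-1/N}\,d\nu .
\]
At times $0$ and $1$ the same formula holds with $\ge$, since restriction decreases densities. As $H$ is arbitrary and $\Lambda$ may be taken arbitrarily short, the claim follows.
\end{proof}

\subsection{Uniqueness and branching}

\begin{definition}
A Wasserstein geodesic $(\mu_t)_{t\in[0,1]}$ is \emph{locally unique} if there is $\delta>0$ such that, whenever $0<b-a\le\delta$, its restriction to $[a,b]$ is the only geodesic from $\mu_a$ to $\mu_b$.

A geodesic $\gamma\in\G(M)$ \emph{branches} if there are $s_1<s_2<s_3$ in $[0,1]$ and a geodesic $\eta\ne\gamma|_{[s_1,s_3]}$ on $[s_1,s_3]$ that agrees with $\gamma$ on $[s_1,s_2]$ or on $[s_2,s_3]$.
\end{definition}

By shrinking $[s_1,s_3]$ around the end of the interval of agreement, we may take the $s_i$ rational, in $(0,1)$, and arbitrarily close to a single interior time. We may also assume $\eta_{s_3}\ne\gamma_{s_3}$ in the first case and $\eta_{s_1}\ne\gamma_{s_1}$ in the second. Thus branching is a local property on $(0,1)$, and the geodesics that branch form a $\sigma$-compact set.

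\begin{lemma}\label{L:cases}
A Wasserstein geodesic is locally unique if it is the only one between its endpoints. It is also locally unique if it is induced by a plan $\nu$ concentrated on geodesics that do not branch.
\end{lemma}

\begin{proof}
The first claim follows from (P2). For the second let $b-a\le1/2$ and assume, by symmetry, that $a>0$. Glue any plan from $\mu_a$ to $\mu_b$ into $\nu$. Almost every resulting curve is a geodesic that agrees on $[0,a]$ with the original curve. Hence it coincides with the original curve.
\end{proof}

\section{Ray coordinates}\label{S:coord}

In this section $(\mu_t)$ is a locally unique geodesic with $\mu_0\ll m$, and $\nu$ is a plan inducing it. By (P1), the geodesic induced by any $\nu'\le\nu$ is locally unique with the same $\delta$. Step 2 of the next proof is a version of the entropy argument of Rajala and Sturm \cite{RS}.

\begin{proposition}\label{P:density}
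The following statements hold.
\begin{itemize}
\item[(i)] For every $t\in(0,1)$, $\mu_t\ll m$ and $e_t$ is essentially injective.
\item[(ii)] No other plan induces $(\mu_t)$. If $b-a\le\delta$, then $\nu^{[a,b]}$ is the only plan from $\mu_a$ to $\mu_b$.
\item[(iii)] If $\nu$ has compact support, there is a Borel function $J_t(\gamma)\in(0,\infty)$, continuous in $t\in(0,1)$, such that $J_t(\gamma)=1/\r_t(\gamma_t)$ $\nu$-a.e.\ for each $t$. Moreover $\liminf_{t\to i}J_t(\gamma)\ge1/\r_i(\gamma_i)$ $\nu$-a.e., for $i=0,1$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i) we may assume, by exhaustion, that $\nu$ has compact support. Let $r$ be a scale for the union of the geodesics in $\supp\nu$. In Steps 1--3 we decrease $\delta$ so that $4\delta\ell\le r$ on $\supp\nu$.

Let $b-a\le\delta$. Let $\nu'\le\nu$ have marginals $\mu'_t$, and suppose that at some time in $[a,b]$ its marginal is concentrated on a set of diameter at most $r/2$. Lemma \ref{L:local}, \eqref{E:tau} and local uniqueness give, for $a\le t<t'\le b$,
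\begin{equation}\label{E:twosided}
F(\mu'_{t'})\ge\Big(\frac{b-t'}{b-t}\Big)^2F(\mu'_t),\qquad
F(\mu'_t)\ge\Big(\frac{t-a}{t'-a}\Big)^2F(\mu'_{t'}).
\end{equation}

{\it Step 1.} Suppose that $\mu_t\ll m$ and $t<t'<\min\{t+\delta,1\}$. If $\mu_{t'}$ had a singular part, we could choose $\nu'\neq0$ as above with $F(\mu'_{t'})=0<F(\mu'_t)$. This contradicts \eqref{E:twosided}. By iteration, $\mu_t\ll m$ for all $t<1$.

{\it Step 2.} Fix a compact interval $I\subset(0,1)$. By \eqref{E:twosided} there are $C,\ve>0$ such that
\begin{equation}\label{E:lip}
e^{-C|t-t'|}F(\mu'_t)\le F(\mu'_{t'})\le e^{C|t-t'|}F(\mu'_t)
\end{equation}
whenever $t,t'\in I$, $|t-t'|\le\ve$, $\nu'\le\nu$, and $\mu'_t$ is concentrated on a set of diameter at most $r/2$. We may assume $e^{2C\ve}<2^{1/N}$.

Suppose that for such $t,t'$ the point $\gamma_{t'}$ is not $\nu$-a.e.\ a function of $\gamma_t$. Then there is a Borel set $E$ such that $p(x):=\nu(\gamma_{t'}\in E\mid\gamma_t=x)$ lies in $(0,1)$ on a set $A$ with $\mu_t(A)>0$. We may take $A$ of diameter at most $r/2$. Put
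\[
\nu^1:=1_A(\gamma_t)(1-p(\gamma_t))1_E(\gamma_{t'})\,\nu,\qquad
\nu^2:=1_A(\gamma_t)\,p(\gamma_t)1_{M\setminus E}(\gamma_{t'})\,\nu .
\]
These plans have the same marginal $\mu'$ at time $t$, and mutually singular marginals $\mu^1_{t'},\mu^2_{t'}$ at time $t'$. Applying \eqref{E:lip} to $\nu^1$, $\nu^2$ and $\nu^1+\nu^2$ we find
\[
2e^{-C\ve}F(\mu')\le F(\mu^1_{t'})+F(\mu^2_{t'})=F(\mu^1_{t'}+\mu^2_{t'})\le 2^{1-1/N}e^{C\ve}F(\mu').
\]
Since $0<F(\mu')<\infty$, this is a contradiction. Proceeding in finitely many steps, $\gamma_t$ determines $\gamma_{t'}$ for every rational $t'\in(0,1)$, outside a null set. Hence it determines $\gamma$, and (i) is proved.

{\it Step 3.} Apply \eqref{E:lip} to $\nu\llcorner_H$, for Borel sets $H$ of small diameter. By injectivity, as in Lemma \ref{L:pointwise}, we obtain
\[
|\log\r_t(\gamma_t)-\log\r_{t'}(\gamma_{t'})|\le NC|t-t'|\qquad\text{for $\nu$-a.e. }\gamma .
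\]
Define $J_t(\gamma)=1/\r_t(\gamma_t)$ for rational $t$ and extend by continuity. The last estimate shows that the identity then holds $\nu$-a.e.\ for every $t$. In the same way, \eqref{E:twosided} with $a=t=0$ and $b=\delta$ gives $J_{t'}(\gamma)\ge(1-t'/\delta)^{2N}/\r_0(\gamma_0)$. The other endpoint is symmetric. This proves (iii).

{\it Step 4.} Let $\hat\nu$ be another plan inducing $(\mu_t)$. By (i), $e_{1/2}$ is essentially injective for $(\nu+\hat\nu)/2$. Since $\nu$ and $\hat\nu$ have the same marginal at time $1/2$, they are equal. The rest of (ii) follows from (P2) and local uniqueness.
\end{proof}

\emph{Until the end of Section \ref{S:codim} we assume that $\Gamma:=\supp\nu$ is compact and that $\ell>0$ on $\Gamma$.} By Kantorovich duality there are continuous functions $\psi$ on $e_0(\Gamma)$ and $\chi$ on $e_1(\Gamma)$ with $\chi(y)-\psi(x)\le d(x,y)^2/2$, and with equality at $(\gamma_0,\gamma_1)$ for $\gamma\in\Gamma$. For $t\in(0,1)$ and $z\in M$ put
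\[
\f_t(z):=\min_{x\in e_0(\Gamma)}\Big(\psi(x)+\frac{d(x,z)^2}{2t}\Big).
\]
By the triangle inequality, for $0<a<b<1$ and $\gamma\in\Gamma$,
\begin{gather}
\f_b(y)\le\f_a(x)+\frac{d(x,y)^2}{2(b-a)},\label{E:hopf}\\
\chi(\gamma_1)-\frac{d(z,\gamma_1)^2}{2(1-t)}\le\f_t(z)\le\psi(\gamma_0)+\frac{d(\gamma_0,z)^2}{2t}.\label{E:squeeze}
\end{gather}
Both inequalities in \eqref{E:squeeze} are equalities when $z=\gamma_t$.

Let $Z:=\{(\gamma_t,t):\gamma\in\Gamma,\ 0<t<1\}$. At $(z,t)=(\gamma_t,t)\in Z$, the function $t'\mapsto\f_{t'}(z)$ lies between two smooth functions that touch at $t$. This has two consequences.
\begin{itemize}
\item We have $\partial_t\f_t(z)=-\ell(\gamma)^2/2$. So $\ell(\gamma)$ is a function $\ell(z,t)$ on $Z$.
\item For fixed $z$, the derivative $\partial_t\f_t(z)$ is locally Lipschitz on $\{t:(z,t)\in Z\}$. To see this, add the first-order expansions at two such times. By \eqref{E:squeeze} their remainders are quadratic, with locally uniform constants.
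\end{itemize}

For fixed $z$, the function $t\mapsto\f_t(z)$ is locally semiconcave. So its right derivative $\partial_t^+\f_t(z)$ is differentiable at a.e.\ $t$, and at those times $\f_t(z)$ has a second-order Taylor expansion. At the points of $Z$ where this happens we define $k(z,t)$, and \eqref{E:squeeze} bounds it:
\begin{equation}\label{E:k}
k(z,t):=\frac{\partial_t\partial_t^+\f_t(z)}{\ell(z,t)^2},\qquad -\frac1{1-t}\le k(z,t)\le\frac1t .
\end{equation}
The next lemma is an integrated form of the third-order inequality of \cite[Section 5]{CMi}.

\begin{lemma}\label{L:riccati}
Let $\gamma\in\Gamma$ and $0<a<b<1$. If $k_a=k(\gamma_a,a)$ and $k_b=k(\gamma_b,b)$ are defined, then
\begin{equation}\label{E:riccati}
k_b\le\frac{k_a}{1+(b-a)k_a}\le k_a .
\end{equation}
\end{lemma}

\begin{proof}
The denominator is positive by \eqref{E:k}. By \eqref{E:hopf}, the function
\[
(\alpha,\beta)\mapsto\f_{a+\alpha}(\gamma_a)+\frac{\ell(\gamma)^2(b-a)^2}{2(b-a+\beta-\alpha)}-\f_{b+\beta}(\gamma_b)
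\]
is nonnegative near the origin. It vanishes at the origin together with its differential. Its second-order term therefore gives
\[
k_a\alpha^2+\frac{(\beta-\alpha)^2}{b-a}-k_b\beta^2\ge0 .
\]
Choose $\alpha=1$ and $\beta=1+(b-a)k_a$.
\end{proof}

Since $\mu_t\ll m$, Fubini's theorem shows that for $\nu$-a.e.\ $\gamma$ the number $k(\gamma_t,t)$ is defined for a.e.\ $t$. It is nonincreasing in $t$. We denote its right limit at $t\in(0,1)$ by $k_t(\gamma)$. The bounds \eqref{E:k} and \eqref{E:riccati} then hold for $k_t(\gamma)$ at all times.

Now fix $s\in(0,1)$ and define
\begin{equation}\label{E:h}
\omega_t(\gamma):=1+(s-t)k_t(\gamma),\qquad h_t(\gamma):=\omega_t(\gamma)J_t(\gamma).
\end{equation}
By \eqref{E:k}, both functions are positive and locally bounded in $t$. They are also right-continuous in $t$. Following \cite{CMi}, we split $\Gamma$ into the level sets $\Gamma_c:=\{\Phi=c\}$ of
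\[
\Phi(\gamma):=\f_s(\gamma_s)=\psi(\gamma_0)+\frac s2\ell(\gamma)^2=\chi(\gamma_1)-\frac{1-s}2\ell(\gamma)^2 .
\]
When $\Gamma_c\ne\emptyset$, the role of the radial coordinate is played by the $1$-Lipschitz function
\[
u_c(z):=\min_{\gamma\in\Gamma_c}\big(d(\gamma_0,z)-s\ell(\gamma)\big).
\]

\begin{lemma}\label{L:rays}
Let $\gamma,\eta\in\Gamma_c$ and $t,t'\in[0,1]$. Then $u_c(\gamma_t)=(t-s)\ell(\gamma)$. If $u_c(\eta_{t'})-u_c(\gamma_t)=d(\gamma_t,\eta_{t'})$, then $\ell(\gamma)=\ell(\eta)$. In particular, $\gamma_t=\eta_{t'}$ implies $t=t'$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E:strict}
\begin{aligned}
d(\gamma_0,\eta_1)^2\ge2\big(\chi(\eta_1)-\psi(\gamma_0)\big)&=s\ell(\gamma)^2+(1-s)\ell(\eta)^2\\
&\ge\big(s\ell(\gamma)+(1-s)\ell(\eta)\big)^2 .
\end{aligned}
\end{equation}
Hence $u_c(\eta_1)\ge(1-s)\ell(\eta)$, while $u_c(\eta_0)\le-s\ell(\eta)$ by definition. Since $u_c$ is $1$-Lipschitz, the first claim follows.

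Under the hypothesis of the second claim, the path from $\gamma_0$ to $\eta_1$ through $\gamma_t$ and $\eta_{t'}$ has length $s\ell(\gamma)+(1-s)\ell(\eta)$. So equality holds in \eqref{E:strict}, which forces $\ell(\gamma)=\ell(\eta)$. The last claim follows from the first two, because $\ell>0$.
\end{proof}

\begin{proposition}\label{P:coord}
There is a disintegration $\nu=\int\nu_c\,dc$, with $\nu_c$ a finite measure on $\Gamma_c$, such that the following hold for a.e.\ $c$.
\begin{itemize}
\item[(i)] The map $(\gamma,t)\mapsto\gamma_t$ is essentially injective for $\nu_c\otimes dt$. It pushes $\ell(\gamma)^2h_t(\gamma)\,\nu_c\otimes dt$ forward to the restriction of $m$ to a Borel set.
\item[(ii)] If $0<a<b<1$ and $b-a<\delta$, then $\nu_c^{[a,b]}$ is the only plan with its end marginals.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{P:density}, the map $(\gamma,t)\mapsto(\gamma_t,t)$ is essentially injective for $\nu\otimes dt$. It pushes $J_t\,\nu\otimes dt$ forward to the restriction of $m\otimes dt$ to a Borel subset of $Z$.

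On $Z$ we have $\Phi(\gamma)=\Phi(\gamma_t,t)$, where
\[
\Phi(z,t):=\f_t(z)-(s-t)\,\partial_t^+\f_t(z).
\]
Fix $z$. On $\{t:(z,t)\in Z\}$ the function $\Phi(z,\cdot)$ is locally Lipschitz, and it is injective by Lemma \ref{L:rays}. Its derivative there is $-\ell^2(1+(s-t)k)$ almost everywhere. We apply the one-dimensional area formula for each $z$. It follows that
\[
(\gamma,t)\mapsto(\gamma_t,\Phi(\gamma))
\]
is essentially injective and pushes $\ell^2h_t\,\nu\otimes dt$ forward to the restriction of $m\otimes dc$ to a Borel set. Since $\ell^2h_t>0$, the measure $\Phi_\sharp\nu$ is absolutely continuous. Disintegrating with respect to $c$ gives (i).

Each $\nu_c$ is a plan, being concentrated on $\Gamma$. By (P2) it suffices to prove (ii) for fixed rational $a,b$. Suppose it fails for a set of $c$ of positive measure. For those $c$ select measurably a different plan $\nu'_c$ with the same end marginals, and put $\nu'_c=\nu_c^{[a,b]}$ for the other $c$. Then $\int\nu'_c\,dc$ has the same end marginals and the same cost as $\nu^{[a,b]}$. By Proposition \ref{P:density}(ii) the two coincide. But $c=\Phi(\cdot,a)$ is a function of the starting point. So uniqueness of the disintegration gives $\nu'_c=\nu_c^{[a,b]}$ for a.e.\ $c$, a contradiction.
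\end{proof}

\section{The estimate in codimension one}\label{S:codim}

We now show that $h$ is the $(N-1)$-dimensional factor of the Jacobian. The auxiliary transports and the optimization in Step 2 come from \cite[Section 4]{CS}. Step 1 takes the place of the non-branching assumption.

\begin{theorem}\label{T:codim}
For $\nu$-a.e.\ $\gamma$, the function $y(t):=h_t(\gamma)^{1/(N-1)}$ satisfies
\begin{equation}\label{E:ode}
y''+\frac{K\ell(\gamma)^2}{N-1}\,y\le0
\end{equation}
in the sense of distributions on $(0,1)$.
\end{theorem}

\begin{proof}
Fix $c$ as in Proposition \ref{P:coord}, and let $r$ be a scale for the union of the geodesics in $\Gamma$. We parametrize $\gamma\in\Gamma_c$ by the value of $u_c$:
\[
\gamma(R):=\gamma_{s+R/\ell(\gamma)},\qquad h(\gamma,R):=h_{s+R/\ell(\gamma)}(\gamma).
\]
Then $(\gamma,R)\mapsto\gamma(R)$ is essentially injective and pushes $\ell h\,\nu_c\otimes dR$ forward to a restriction of $m$.

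The set of pairs $(\gamma,R)$ with $0<s+R/\ell(\gamma)<1$ is covered by countably many products $H\times I$, with $H\subset\Gamma_c$ Borel and $I$ an open interval, having two properties:
\begin{itemize}
\item all the times $s+R/\ell(\gamma)$ lie in an interval $(a,b)$ with $0<a<b<1$ and $b-a<\delta$;
\item all the points $\gamma(R)$ lie in a set of diameter at most $r$.
\end{itemize}
It suffices to prove the differential inequality on one such product.

Take rational numbers $R_0<R_0+L_0<R_1<R_1+L_1$ in $I$, and let $R_t$ and $L_t$ be the affine interpolations. Let $\tilde\nu$ be the image of $\nu_c\llcorner_H\otimes d\xi$, with $\xi\in[0,1]$, under
\[
(\gamma,\xi)\mapsto\big(t\mapsto\gamma(R_t+\xi L_t)\big).
\]

{\it Step 1.} We claim that $\tilde\nu$ is a plan, and the only one with its end marginals.

For any coupling of these marginals, $\int d(x,x')^2\ge\int|u_c(x')-u_c(x)|^2$. The images of the marginals under $u_c$ are uniform on the intervals $[R_i,R_i+L_i]$. Their unique optimal coupling sends $R_0+\xi L_0$ to $R_1+\xi L_1$, and its cost equals that of $\tilde\nu$. So $\tilde\nu$ is a plan. Moreover, any plan $\hat\nu$ with the same end marginals is concentrated on geodesics $\zeta$ such that, for some $\xi\in[0,1]$,
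\[
u_c(\zeta_i)=R_i+\xi L_i\quad(i=0,1),\qquad d(\zeta_0,\zeta_1)=u_c(\zeta_1)-u_c(\zeta_0).
\]
By essential injectivity we can write $\zeta_0=\gamma(R_0+\xi L_0)$ and $\zeta_1=\eta(R_1+\xi L_1)$, where under $\hat\nu$ both $(\gamma,\xi)$ and $(\eta,\xi)$ have law $\nu_c\llcorner_H\otimes d\xi$. By Lemma \ref{L:rays}, $\ell(\gamma)=\ell(\eta)$.

Follow $\gamma$ from time $a$ up to $\zeta_0$, then $\zeta$ at speed $\ell(\gamma)$, and then $\eta$ from $\zeta_1$ up to time $b$. We obtain a curve on $[a,b]$ from $\gamma_a$ to $\eta_b$, of constant speed $\ell(\gamma)$. The law of this curve has the same end marginals and the same mean squared length as $(\nu_c\llcorner_H)^{[a,b]}$. It is therefore a plan, and it equals $(\nu_c\llcorner_H)^{[a,b]}$ by Proposition \ref{P:coord}(ii) and (P1).

By Proposition \ref{P:coord}(i) there is a set $G$ of full $\nu_c$-measure in which two geodesics that agree on a time interval are equal. Almost surely, $\gamma\in G$ and the glued curve is the restriction of an element of $G$. The glued curve agrees with $\gamma$ near time $a$, so it is the restriction of $\gamma$. Hence $\zeta$ is a piece of $\gamma$, and $\hat\nu=\tilde\nu$.

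{\it Step 2.} The map $e_{1/2}$ is essentially injective for $\tilde\nu$. The density of $e_{t\,\sharp}\tilde\nu$ at $\gamma(R_t+\xi L_t)$ is the inverse of $L_t\,\ell(\gamma)\,h(\gamma,R_t+\xi L_t)$. By Step 1 we may apply Lemma \ref{L:pointwise} with $t=1/2$. We then let $\xi\searrow0$, using the right-continuity of $h$. For $\nu_c$-a.e.\ $\gamma\in H$ this gives
\begin{multline*}
(L_0+L_1)^{1/N}h(\gamma,R_{1/2})^{1/N}\\
\ge\sigma^{(1/2)}(R_1-R_0)^{\frac{N-1}N}\Big(L_0^{1/N}h(\gamma,R_0)^{1/N}+L_1^{1/N}h(\gamma,R_1)^{1/N}\Big),
\end{multline*}
simultaneously for all admissible rational parameters.

Write $Y(R)=h(\gamma,R)^{1/(N-1)}$ and let $L_0/L_1$ tend to $Y(R_0)/Y(R_1)$. We obtain
\[
Y(R_{1/2})\ge\sigma^{(1/2)}(R_1-R_0)\big(Y(R_0)+Y(R_1)\big).
\]
By right-continuity this holds for all $R_0<R_1$ in $I$. So for $0\le g\in C_c^\infty(I)$ and small $\ve>0$,
\[
\int Y(R)\Big(g(R+\ve)+g(R-\ve)-\frac{g(R)}{\sigma^{(1/2)}(2\ve)}\Big)\,dR\le0 .
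\]
We have $1/\sigma^{(1/2)}(2\ve)=2-K\ve^2/(N-1)+o(\ve^2)$. Dividing by $\ve^2$ and letting $\ve\to0$ yields $Y''+KY/(N-1)\le0$ on $I$. In the variable $t$ this is \eqref{E:ode}.
\end{proof}

\section{The global estimate}\label{S:global}

It remains to put back the longitudinal factor $1/\omega$. By Lemma \ref{L:cases}, the following statement includes Theorem \ref{T:A}.

\begin{theorem}\label{T:unique}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$, and let $(\mu_t)$ be a locally unique Wasserstein geodesic with $\mu_0\ll m$. Then $(\mu_t)$ is induced by exactly one plan $\nu$, and $K\ell^2<(N-1)\pi^2$ holds $\nu$-a.e. For every $t\in(0,1)$, $\mu_t\ll m$ and \eqref{E:CD} holds for $\nu$-a.e.\ $\gamma$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{P:density}, we only have to prove the bound on $\ell$ and inequality \eqref{E:CD} at a fixed time $s\in(0,1)$.

{\it Step 1.} Restrict $\nu$ to a Borel set $H$. By injectivity, this does not change $\r_s(\gamma_s)$ on $H$. It can only decrease $\r_0$ and $\r_1$. So it suffices to prove \eqref{E:CD} for the restrictions to countably many sets $H$ that cover almost all geodesics. For $H=\{\ell=0\}$ all the marginals coincide and the inequality is trivial. The rest is exhausted by compact sets on which $\ell>0$. We may therefore use the assumptions and notation of Sections \ref{S:coord} and \ref{S:codim}.

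{\it Step 2.} Fix $\gamma$ satisfying \eqref{E:ode} and the bounds of Proposition \ref{P:density}(iii). The function $y$ is right-continuous, and by \eqref{E:ode} it agrees almost everywhere with a locally semiconcave function. Hence it is continuous. It is also positive on $(0,1)$. The Sturm comparison theorem gives $K\ell(\gamma)^2\le(N-1)\pi^2$ and, for $0<a<s<b<1$,
\begin{equation}\label{E:sigma}
y(s)\ge\sigma^{(1-\lambda)}(\theta)\,y(a)+\sigma^{(\lambda)}(\theta)\,y(b),\qquad\lambda:=\frac{s-a}{b-a},\quad\theta:=(b-a)\ell(\gamma).
\end{equation}
On the other hand, \eqref{E:riccati} gives
\[
\omega_b=1-(b-s)k_b\ge\frac{1+(s-a)k_a}{1+(b-a)k_a}=\frac{\omega_a}{1+(b-a)k_a}.
\]
Therefore
\begin{equation}\label{E:long}
\frac{1-\lambda}{\omega_a}+\frac\lambda{\omega_b}\le\frac{1+\lambda(b-a)k_a}{\omega_a}=1 .
\end{equation}
Recall that $J_t=y(t)^{N-1}/\omega_t$ and $\omega_s=1$. H\"older's inequality, \eqref{E:sigma} and \eqref{E:long} yield
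\[
\begin{aligned}
&\tau^{(1-\lambda)}(\theta)J_a^{1/N}+\tau^{(\lambda)}(\theta)J_b^{1/N}\\
&\qquad=\Big(\frac{1-\lambda}{\omega_a}\Big)^{\frac1N}\big(\sigma^{(1-\lambda)}(\theta)y(a)\big)^{\frac{N-1}N}
+\Big(\frac{\lambda}{\omega_b}\Big)^{\frac1N}\big(\sigma^{(\lambda)}(\theta)y(b)\big)^{\frac{N-1}N}\\
&\qquad\le y(s)^{\frac{N-1}N}=J_s^{1/N}.
\end{aligned}
\]
Let $a\searrow0$ and $b\nearrow1$. By Proposition \ref{P:density}(iii) we obtain \eqref{E:CD} at time $s$. Finally, $J_s(\gamma)$ and $\r_0(\gamma_0)$ are finite for $\nu$-a.e.\ $\gamma$. So $\tau^{(1-s)}(\ell(\gamma))$ is finite, which means $K\ell(\gamma)^2<(N-1)\pi^2$.
\end{proof}

In particular, the sharp contraction inequality holds away from the cut locus in every $\CD_{loc}(K,N)$ space.

\begin{corollary}\label{C:cut}
Let $o\in M$, and let $U_o$ be the set of points $y$ joined to $o$ by only one geodesic $t\mapsto\gamma_t(o,y)$. Then for every $t\in(0,1)$ and every Borel set $E$,
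\[
\int_{U_o}\varsigma^{(t)}(d(o,y))\,1_E(\gamma_t(o,y))\,m(dy)\le m(E).
\]
\end{corollary}

\begin{proof}
Let $A\subset U_o$ be a bounded Borel set of positive measure. There is only one plan from $m\llcorner_A$ to $m(A)\delta_o$. By Theorem \ref{T:unique}, $\varsigma^{(t)}(d(o,y))\le1/\r_{1-t}(\gamma_t(o,y))$ for a.e.\ $y\in A$. The integral over $A$ is thus at most $\int_E\r_{1-t}^{-1}\,d\mu_{1-t}\le m(E)$. Now let $A$ increase to $U_o$.
\end{proof}

\section{From local uniqueness to $\MCP(K,N)$}\label{S:mcp}

In order to use Corollary \ref{C:cut}, we must pass from uniqueness of short geodesics to uniqueness of long ones. We begin with a volume estimate that requires no uniqueness. For $o\in M$, times $0\le a<b\le1$ and compact sets $A,A'$, consider the compact family
\begin{equation}\label{E:family}
P:=\{\gamma\in\G(M):\gamma_0=o,\ \gamma_a\in A,\ \gamma_b\in A'\},\qquad P_t:=e_t(P).
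\end{equation}

\begin{lemma}\label{L:spread}
There is $\delta>0$, depending on $P$, such that the following hold.
\begin{itemize}
\item[(i)] Let $t,t''\in[a,b]$ with $0<|t''-t|\le\delta$, and let $t'=(1-\lambda)t+\lambda t''$ with $\lambda\in(0,1)$. If $E\subset P_t$ is compact and has diameter at most $\delta$, then
\[
m\big(\{\gamma_{t'}:\gamma\in P,\ \gamma_t\in E\}\big)\ge(1-\lambda)^{2N}m(E).
\]
\item[(ii)] Let $t\in(a,b)$, let $j\in\{a,b\}$, and let $S$ be a Borel set with $m(S)=0$. For a.e.\ $x\in P_j$ there is $\gamma\in P$ with $\gamma_j=x$ and $\gamma_t\notin S$.
\end{itemize}
Moreover, a.e.\ point of $M\setminus\{o\}$ is an interior point of a geodesic starting at $o$.
\end{lemma}

\begin{proof}
Lift $m\llcorner_E$ through $e_t$ to a measure on $P$. This measure is a plan, since all its geodesics start at $o$. If $\delta$ is small, Lemma \ref{L:local} applies to its marginals at times $t$ and $t''$. Glue in the resulting plan by (P2). The marginals at times $0,a,b,t$ do not change, so the new plan is concentrated on $\{\gamma\in P:\gamma_t\in E\}$. Now (i) follows from \eqref{E:tau} and \eqref{E:jensen}.

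Iterating (i), we see that $m(P_j)>0$ implies $m(P_t)>0$ for all $t\in(a,b)$. This holds for every family of the form \eqref{E:family}. If (ii) failed, there would be a compact set of exceptional points with positive measure. Using it in place of $A$ or $A'$ would give a family $P'$ with $m(P'_j)>0$ and $P'_t\subset S$, a contradiction.

Finally, let $E\not\ni o$ be a compact set of small diameter, no point of which is interior to a geodesic from $o$. Let $P$ consist of all geodesics from $o$ to $E$. For $t<1$ the set $P_t$ is disjoint from $E$, and it lies in a neighborhood that shrinks to $E$ as $t\to1$. So $m(P_t)\to0$, and (i) gives $m(E)=0$.
\end{proof}

\begin{theorem}\label{T:main}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$. The following are equivalent.
\begin{itemize}
\item[(a)] In some neighborhood of the diagonal, $m\otimes m$-a.e.\ pair is joined by only one geodesic.
\item[(b)] Almost every pair in $M\times M$ is joined by only one geodesic, and this geodesic does not branch.
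\item[(c)] For every $t\in(0,1)$, every choice of $t$-intermediate points satisfies \eqref{E:MCP}.
\end{itemize}
In particular, each of these conditions implies $\MCP(K,N)$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (b) implies (c) by Corollary \ref{C:cut}. We assume (a) or (c) and prove (b). Fix $p_0\in M$ and $D>0$, and write $B_D=B_D(p_0)$. For $E\subset M$ put
\[
E^{o,t}:=\{\gamma_1:\gamma\in\G(M),\ \gamma_0=o,\ \gamma_t\in E\}.
\]

{\it Step 1.} There is $R\in(0,D]$ such that for a.e.\ $o\in B_{3D}$,
\begin{equation}\label{E:strong}
t^{2N}\,m\big(E^{o,t}\cap B_R(o)\big)\le m(E)\qquad\text{for all rational $t\in(0,1)$ and Borel $E$.}
\end{equation}
Take $R$ so small that \eqref{E:tau} holds for $\theta\le R$. Under (a), by compactness we may also assume that $m(B_R(o)\setminus U_o)=0$ for a.e.\ $o\in B_{3D}$. Then \eqref{E:strong} follows from Corollary \ref{C:cut}.

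Under (c), let $E$ range over a countable base of open sets that is closed under finite unions. Apply \eqref{E:MCP} to a choice of intermediate points that lies in $E$ whenever possible. This gives \eqref{E:strong} for these sets, outside one null set of points $o$. The inequality extends to all open sets by monotone convergence, and to Borel sets by outer regularity.

{\it Step 2.} Let $o$ satisfy \eqref{E:strong}. We claim that for a.e.\ $x$,
\begin{equation}\label{E:forward}
\{x\}^{o,a}\cap B_R(o)\ \text{has at most one point, for every rational } a\in(0,1).
\end{equation}
The argument compares volumes in the spirit of \cite{CH,Ke}.

If the claim fails, there are a rational $a$, a compact set $A$ with $m(A)>0$, and disjoint compact sets $A^1,A^2\subset B_R(o)$ such that the families
\[
P^i:=\{\gamma:\gamma_0=o,\ \gamma_a\in A,\ \gamma_1\in A^i\},\qquad i=1,2,
\]
satisfy $P^i_a=A$. Put $W_t:=P^1_t\cap P^2_t$. Then $W_a=A$, and $W_b=\emptyset$ for some rational $b\in(a,1)$. Hence for every $\ve>0$ there are rational times $a\le t<t'\le b$ with
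\[
t'-t<\ve,\qquad m(W_t)>0,\qquad m(W_{t'})=0 .
\]

Let $\delta\le1-b$ be admissible in Lemma \ref{L:spread} for both families, and take $\ve<\delta$. Choose a compact set $E\subset W_t$ of positive measure and diameter at most $\delta$. Lemma \ref{L:spread}(i), with $t''=t+\delta$, gives sets $E^i\subset P^i_{t'}\cap E^{o,t/t'}$ with $m(E^i)\ge(1-\ve/\delta)^{2N}m(E)$. They lie in $B_R(o)$, and $m(E^1\cap E^2)=0$. So \eqref{E:strong} yields
\[
2\Big(\frac a{a+\ve}\Big)^{2N}\Big(1-\frac\ve\delta\Big)^{2N}\le1,
\]
which is false for small $\ve$.

{\it Step 3.} We claim that for a.e.\ pair $(o,y)$ with $o\in B_{2D}$ and $d(o,y)<R$, no geodesic from $o$ to $y$ branches.

For a null set $\mathcal Z\subset M\times M$, let $\mathcal Z^*$ consist of the pairs $(\gamma_0,\gamma_1)$ and $(\gamma_1,\gamma_0)$ such that $\gamma$ is a geodesic in $B_{3D}$ of length less than $R$ and $(\gamma_0,\gamma_t)\in\mathcal Z$ for some rational $t\in(0,1)$. By \eqref{E:strong} and Fubini's theorem, $\mathcal Z^*$ is null.

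Let $\mathcal Z$ consist of the pairs $(o,x)$, with $o\in B_{3D}$, that violate \eqref{E:forward}, together with their reflections $(x,o)$. It is null by Step 2. Suppose that $\gamma$ starts in $B_{2D}$, has length less than $R$, and branches. Then there are rationals $0<s_1<s_2<1$ with $(\gamma_{s_2},\gamma_{s_1})\in\mathcal Z$. It follows that $(\gamma_0,\gamma_{s_2})\in\mathcal Z^*$, and then $(\gamma_0,\gamma_1)\in\mathcal Z^{**}$. This proves the claim.

{\it Step 4.} We claim that for a.e.\ pair $(o,x)$ with $o\in B_{2D}$,
\begin{equation}\label{E:through}
\begin{gathered}
\text{no geodesic that starts at $o$, has length less than $R$,}\\
\text{and contains $x$ as an interior point, branches.}
\end{gathered}
\end{equation}
For a.e.\ $o$, Step 3 gives a Borel null set $S$ containing the endpoints of all branching geodesics from $o$ of length less than $R$. By Lemma \ref{L:spread}(ii) and exhaustion, a.e.\ $x$ has the following property for all rational $0<a<t<1$. If $x=\gamma_a$ for a geodesic $\gamma$ from $o$ of length less than $R$, then $x=\gamma'_a$ for such a geodesic $\gamma'$ with $\gamma'_t\notin S$.

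If $x$ also satisfies \eqref{E:forward}, then $\gamma_t=\gamma'_t$. So $\gamma|_{[0,t]}$ does not branch. After an arbitrarily small shortening, any geodesic as in \eqref{E:through} passes through $x$ at a rational time. Letting $t\to1$ proves the claim.

{\it Step 5.} We now turn to long geodesics. Fix $\kappa\in(0,1)$ with $\kappa D<R$. For $p\in B_D$, call a point $x\in B_D(p)\setminus\{p\}$ \emph{good} if
\begin{itemize}
\item $x$ is an interior point of a geodesic starting at $p$, and
\item some $\kappa$-intermediate point $o$ of $x$ and $p$ is such that $(o,x)$ satisfies \eqref{E:through}.
\end{itemize}
For a.e.\ $x$, the points $o\in B_{2D}$ that violate \eqref{E:through} form a null set. Apply Lemma \ref{L:spread}(ii) to the geodesics starting at $x$. It shows that the second requirement holds for a.e.\ $p$. By Fubini's theorem and the last assertion of Lemma \ref{L:spread}, for a.e.\ $p\in B_D$ almost every $x\in B_D(p)\setminus\{p\}$ is good. Fix such a point $p$.

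Let $x$ be good. Extend a geodesic from $p$ to $x$ slightly, up to a point $x'\ne x$ with $d(o,x')<R$. Let $\zeta$ be a geodesic from $o$ through $x$ to $x'$. By \eqref{E:through}, $\zeta$ does not branch. Any geodesic from $p$ to $x$, continued along $\zeta$ up to $x'$, is still a geodesic. It shares its final piece with $\zeta$, so it contains all of $\zeta$. Thus all $\gamma\in\G(M)$ from $p$ to $x$ coincide on $[1-\kappa,1]$, and this common piece does not branch.

Put $\alpha=1-\kappa/2$ and define $T(x):=\gamma_\alpha$ for good $x$. By Lemma \ref{L:spread}(ii), the preimage under $T$ of a null set is null. So for a.e.\ $x\in B_D(p)\setminus\{p\}$, all the iterates $T^n(x)$ are good. For such $x$, induction on $n$ shows that all geodesics from $p$ to $x$ coincide, and do not branch, on each interval $[(1-\kappa)\alpha^n,\alpha^n]$. The interiors of these intervals cover $(0,1)$. Hence the geodesic from $p$ to $x$ is unique and does not branch. Since $D$ is arbitrary, (b) follows.
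\end{proof}

\begin{corollary}\label{C:final}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$ and condition {\rm(a)}.
\begin{itemize}
\item[(i)] There is an $m\otimes m$-null set $\mathcal Z$ such that \eqref{E:CD} holds for every plan $\nu$ with $\mu_0\ll m$ and $(e_0,e_1)_\sharp\nu(\mathcal Z)=0$.
\item[(ii)] For all $\mu_0=\r_0m$ and $\mu_1$ in $\mathcal P_2(M)$ there is a plan $\nu$ from $\mu_0$ to $\mu_1$ such that
\[
e_{t\,\sharp}\Big(\frac{\varsigma^{(1-t)}(\ell(\gamma))}{\r_0(\gamma_0)}\,\nu\Big)\le m\qquad\text{for all } t\in(0,1).
\]
Taking $\mu_1=\delta_o$ gives the measure-contraction property of \cite{O1} at every point $o$.
\item[(iii)] Every connected covering space of $M$, with the lifted length metric and measure, satisfies $\MCP(K,N)$. If $K>0$, it has finitely many sheets.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), let $\mathcal Z$ be the exceptional set in (b), and use Lemma \ref{L:cases} and Theorem \ref{T:unique}.

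For (ii), note that the points $y$ with $m(\{x:(x,y)\in\mathcal Z\})=0$ are dense. Approximate $\mu_1$ in $\mathcal P_2(M)$ by measures supported on finitely many such points. By (i), the corresponding plans satisfy the required inequality. A subsequence of them converges weakly to a plan from $\mu_0$ to $\mu_1$. Test the inequality with a nonnegative function in $C_c(M)$, and truncate $\varsigma^{(1-t)}$ and $1/\r_0$. Since the first marginal is fixed, the truncation of $1/\r_0$ can be approximated in $L^1(\mu_0)$ by bounded continuous functions. So the inequality passes to the limit, and the truncations are removed by monotone convergence.

For (iii), the covering map is locally a measure-preserving isometry. So $\CD_{loc}(K,N)$ and (a) both lift, and Theorem \ref{T:main} applies to the covering space. If $K>0$, the bound on $\ell$ in Theorem \ref{T:unique} shows that the covering space is bounded, hence compact.
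\end{proof}

\begin{remark}\label{R:example}
Condition (a) is strictly weaker than essential non-branching, even among $\CD(K,N)$ spaces. Examples in which branching is confined to a hyperplane of directions are due to Ohta \cite{O2}. An explicit one is $\erre^3$ with the Lebesgue measure and the norm
\[
\|(x,y,z)\|=\sqrt{x^2+z^2}+\sqrt{y^2+z^2}.
\]
Like every three-dimensional normed space, it satisfies $\CD(0,3)$ \cite{V}. Suppose that $\|v+w\|=\|v\|+\|w\|$. Then equality holds in the triangle inequality for each of the two summands. If the third coordinate of $v+w$ is nonzero, this forces $v$ and $w$ to be nonnegative multiples of $v+w$. So points with different third coordinates are joined by only one geodesic, and (a) holds.

On the plane $z=0$ the norm is the $\ell^1$ norm. Let $v_1,v_2$ be the first two basis vectors. Translate a ball by $2v_1+v_2$, moving each point with equal probability along the steps $v_1,v_1,v_2$ or along the steps $v_1,v_2,v_1$. This is a plan, by Jensen's inequality, and it is not concentrated on any non-branching set of geodesics.
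\end{remark}

\section*{Outlook}

Theorem \ref{T:unique} also applies to transports onto a set. These are considered at the end of \cite{CS}, for non-branching spaces and compact $d$-convex sets. Here only the uniqueness of the shortest paths is needed.

\begin{corollary}
Let $(M,d,m)$ satisfy $\CD_{loc}(K,N)$, and let $A\subset M$ be closed and nonempty. Let $\mu_0\in\mathcal P_2(M)$ be absolutely continuous, and assume that $\mu_0$-a.e.\ point has only one shortest geodesic to $A$. Let $\nu$ be the law of these geodesics. Then $\nu^{[0,b]}$ satisfies \eqref{E:CD} for every $b\in(0,1]$.
\end{corollary}

\begin{proof}
Let $\hat\nu$ be any measure on $\G(M)$ with first marginal $\mu_0$ and last marginal concentrated on $A$. Its cost is at least $\int d(x,A)^2\,d\mu_0$, with equality only for $\hat\nu=\nu$. So $\nu$ is the only plan with its end marginals. By (P2) the same is true of $\nu^{[0,b]}$, and Theorem \ref{T:unique} applies.
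\end{proof}

One natural question is left open: do $\CD_{loc}(K,N)$ and condition (a) imply the full condition $\CD(K,N)$? By Corollary \ref{C:final}, the two-sided inequality holds for every plan that avoids one fixed null set of pairs, and a one-sided inequality holds for every target measure. However, an optimal coupling of absolutely continuous measures can be concentrated on that null set, as in Remark \ref{R:example}. If no geodesic between two such measures is locally unique, our argument does not give the two-sided inequality.

\end{document}
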